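# Non-crossing pairings and the infinitesimal distributions of all orders of Wigner and constant matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand to all orders the expected trace of a smooth function of a self-adjoint polynomial in independent Wigner matrices and arbitrary bounded constant matrices. Each coefficient is a distribution supported on the spectrum of the free model, and is obtained by filling finitely many diagrams with non-crossing pairings. The term of order $1/N$ extends Mingo's universal rule for the GOE and constant matrices. We sum this term in closed form, and show that without constant matrices it is a signed measure.

## 1. Introduction

The limit eigenvalue distribution of a polynomial in independent Wigner matrices and constant matrices is computed by free probability. The infinitesimal distribution is the next term, of order $1/N$. For a single GOE matrix it was found by Johansson [J], and for a single Wigner matrix it is a signed measure described by Enriquez and Ménard [EM].

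Mingo [M] showed that the infinitesimal moments of the GOE count symmetric non-crossing annular pairings. From this he obtained a universal rule for the $1/N$ term of $\mathrm E\,\mathrm{tr}(XA_1\cdots XA_n)$, where $X$ is a GOE matrix and the $A_r$ are constant. Cébron and Mingo [CM] extended the rule to orthogonally invariant ensembles, under the name of real infinitesimal freeness. Gurrola-Viramontes and Mingo [GM] proved that independent Wigner matrices are asymptotically real infinitesimally free from each other. Covariance matrices are treated in [MT], finite rank constant matrices in [Au], and the $1/N^2$ term of the classical ensembles in [RMM]. These results concern moments.

For smooth test functions, Schultz [S] found the first correction for polynomials in GOE matrices. Anderson [An] reached the first correction to the Cauchy transform for polynomials in Wigner matrices, and Belinschi and Capitaine [BC] did so for complex Wigner and constant matrices. Expansions to all orders were proved by Parraud [P] for GUE and constant matrices. Chen, Garza-Vargas and van Handel [CGV] proved them for the Gaussian and Haar ensembles with constant matrices on a separate tensor factor; see also [CN].

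We shall need neither Gaussian entries nor orthogonal invariance. Let $P$ be a self-adjoint polynomial in independent Wigner matrices $X=(X_1,\dots,X_s)$ and constant matrices $A$ of bounded norm. Our main result, Theorem 20, is that for every $m$ and every sufficiently smooth $f$,
$$
\mathrm E\,\mathrm{tr}\,f(P(X,A))=\nu_0(f)+\frac{\nu_2(f)}{N}+\frac{\nu_3(f)}{N^{3/2}}+\dots+\frac{\nu_{m-1}(f)}{N^{(m-1)/2}}+O(N^{-m/2}),
$$
uniformly in $A$. The $\nu_k$ are explicit distributions, bounded uniformly in $N$. They are supported on the spectrum of $P(x,A)$, where $x$ is a free semi-circular family, free from the constant matrices. As far as we know, this is new even for polynomials in Wigner matrices alone, and for the GOE with constant matrices.

Two further results describe $\nu_2$. Theorem 12 extends the rule of [M] to Wigner and constant matrices. It contains two new terms, which in general cannot be expressed by traces of the constant matrices and their transposes. Theorem 24 writes the Cauchy transform of $\nu_2$ in terms of a finite determinant, and so extends Johansson's signed measure to every self-adjoint polynomial in Wigner matrices.

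Several of our tools are borrowed. Graph sums were applied to Wigner and constant matrices in [MS2, Ch. 4] and [MMPS], and entrywise products like ours occur in the covariances of [MMPS]. Reduction to finitely many schemes is a standard device for counting maps [CMS] and chord diagrams [APRW], and a form of it was used for Wigner matrices in [FS]. Linearization in this subject goes back to [HT]. The passage from polynomials to smooth functions by Chebyshev expansion follows [CGTV, CGV]. The main new step is Proposition 18, which sums all diagrams of a given order inside the free model, with a bound that is explicit in the order.

In §2 we set up the free model. In §3 we expand mixed moments in diagrams, and in §4 we derive the rule at order $1/N$. In §5 we sum the diagrams of any order, and in §6 we prove the main theorem. In §7 we compute the infinitesimal Cauchy transform.

## 2. Wigner matrices and their free model

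**Notation 1.** For $u\in[s]$ let $X_u=N^{-1/2}(\xi^{(u)}_{ij})$ be a self-adjoint $N\times N$ matrix. The entries on and above the diagonals are all independent. Those above the diagonal have the law of a variable $\xi_u$, and those on it have the law of a real variable $\zeta_u$. These laws are centred, do not depend on $N$, and have moments of all orders. We assume that $\mathrm E|\xi_u|^2=1$ and that $\xi_u$ and $\bar\xi_u$ have the same law; the latter is automatic for real entries. Put
$$
\theta_u=\mathrm E\,\xi_u^2\in[-1,1],\qquad \alpha_u=\mathrm E\,\zeta_u^2-1-\theta_u,\qquad \beta_u=\mathrm E|\xi_u|^4-2-\theta_u^2 .
$$
The GOE has $(\theta,\alpha,\beta)=(1,0,0)$ and the GUE has $(0,0,0)$. We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$ on $M_N$.

**Notation 2.** Let $x_1,x_1^t,\dots,x_s,x_s^t$ be a semi-circular family with variances $1$, with $\tau(x_ux_u^t)=\theta_u$, and with all other covariances $0$. We take it to be free from $(M_N,\mathrm{tr})$ in a $C^*$-algebra with a faithful trace $\tau$. Let $\mathcal E$ be the trace preserving conditional expectation onto $M_N$.

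A *word* is an expression $W=A_0Y_{u_1}A_1\cdots Y_{u_n}A_n$, where $A_r\in M_N$ and the *letters* $Y_u$ are indeterminates. We write $W(X)$ and $W(x)$ for its evaluations, and $\mathcal EW$ for $\mathcal E(W(x))$. By the formula for mixed moments of free variables [NS, Thm. 14.4], $\mathcal EW$ is a sum over the non-crossing pairings of the letters. Each pairing is evaluated by repeatedly replacing an innermost pair $Y_uAY_v$ by $\delta_{uv}\mathrm{tr}(A)$.

Set $W(x)^t=A_n^tx_{u_n}^t\cdots x_{u_1}^tA_0^t$ and extend linearly. Reflection preserves non-crossing pairings, so $\tau(W(x)^t)=\tau(W(x))$. Hence $t$ is isometric for the norm of $L^2(\tau)$. In particular it is well defined, and it extends to the closed span of the elements $W(x)$.

**Lemma 3.** *For words $W$ and $W'$,*
$$
\tau(W(x)W'(x))=\sum\prod_{j=0}^l\mathrm{tr}(\mathcal EW_j\,\mathcal EW_j'),\tag{1}
$$
$$
\tau(W(x)W'(x)^t)=\sum\theta_{v_1}\cdots\theta_{v_l}\prod_{j=0}^l\mathrm{tr}\big(\mathcal EW_j\,(\mathcal EW_j')^t\big).\tag{2}
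$$
*The sums are over $l\ge0$, over factorizations $W=W_0Y_{v_1}W_1\cdots Y_{v_l}W_l$, and over factorizations $W'=W'_lY_{v_l}\cdots Y_{v_1}W'_0$ in (1), or $W'=W_0'Y_{v_1}\cdots Y_{v_l}W'_l$ in (2).*

*Proof.* Sort the non-crossing pairings by their strings joining the two factors. These strings are nested. What remains is an arbitrary non-crossing pairing of each $W_j$ and each $W_j'$. ∎

**Notation 4.** Fix a self-adjoint polynomial $P$ in $Y_1,\dots,Y_s$, finitely many matrices $A_j\in M_N$ with $\|A_j\|\le1$, and their adjoints. Its coefficients do not depend on $N$. Let $\Sigma_N$ be the spectrum of $P(x)$, and put $\Delta(z)=1+\mathrm{dist}(z,\Sigma_N)^{-1}$.

For each monomial of $P$ draw an increasing path from a vertex $1$ to a vertex $d\ge 2$, the paths having disjoint interiors. Label its edges by the successive factors of the monomial, with the coefficient on the first edge. The labels form a strictly upper triangular $d\times d$ matrix
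$$
L=L_0+\sum_uL_u\otimes Y_u,\qquad L_0\in M_d(M_N),\quad L_u\in M_d(\mathbb C),
$$
and $U=(1-L)^{-1}$ has $U_{1d}=P$. Neither $d$ nor $L_1,\dots,L_s$ depends on $N$. As a formal series in $1/z$, let $R=(1-L-z^{-1}e_{d1})^{-1}$. Then
$$
R_{ab}=U_{ab}+U_{ad}(z-P)^{-1}U_{1b},\qquad R_{d1}=(z-P)^{-1}.\tag{3}
$$
The entry $R_{ab}$ is a sum over paths from $a$ to $b$, with finitely many paths for each power of $1/z$. Consider the linear map sending a word $W$ to the sum of $W_0\otimes\dots\otimes W_n$ over all factorizations $W=W_0Y_{v_1}\cdots Y_{v_n}W_n$, with $v$ fixed. Cutting the paths shows that it sends $R_{ab}$ to
$$
\sum_{a_1,b_1,\dots,a_n,b_n}\ \prod_{r=1}^n(L_{v_r})_{a_rb_r}\ R_{aa_1}\otimes R_{b_1a_2}\otimes\dots\otimes R_{b_nb}.\tag{4}
$$

Inside $\tau$ or $\mathcal E$ we evaluate $R$ at $x$. By (3) it is then holomorphic off $\Sigma_N$, including at $\infty$, and $\|R_{ab}\|\le C\Delta(z)$ with $C$ depending only on $P$. The same holds for $M_{ab}=\mathcal E(R_{ab})\in M_N$.

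## 3. The mixed moments of Wigner and constant matrices

**Definition 5.** A *diagram* on $[n]$ is a partition $\omega$ of $[\pm n]=\{\pm1,\dots,\pm n\}$ with two properties. If $B$ is a block then so is $-B$; and each set $V=\{|r|:r\in B\}$ has at least two elements. The sets $V$ partition $[n]$, and we call them *cells*.

A cell is *diagonal* if $B=-B$, and *off-diagonal* otherwise. An off-diagonal cell $\{r,r'\}$ is a *pair*. It is *straight* if $\{r,-r'\}$ is a block and *twisted* if $\{r,r'\}$ is a block. All other cells are *heavy*.

Given $u_1,\dots,u_n$, the *weight* $w_V$ is $0$ unless $u_r$ takes a single value $u$ on $V$. In that case it is defined by classical cumulants $k_j$. For off-diagonal $V$ it is the joint cumulant with one argument $\xi_u$ for each positive element of $B$, and one argument $\bar\xi_u$ for each negative element. For diagonal $V$ it is $k_{|V|}(\zeta_u)-\frac12k_{|V|}(\xi_u+\bar\xi_u)$.

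By our symmetry assumption the weights are real and do not depend on the choice between $B$ and $-B$. Straight pairs have weight $1$ and twisted pairs have weight $\theta_u$. Put $w_\omega=\prod_Vw_V$ and, with $i_{n+1}=i_1$,
$$
\mathrm{Tr}_\omega(A_1,\dots,A_n)=\sum_{\substack{i:[\pm n]\to[N]\\ \ker i\ge\omega}}\ \prod_{r=1}^n(A_r)_{i_{-r}i_{r+1}} .
$$
Here $\ker i\ge\omega$ means that $i$ is constant on each block.

**Lemma 6.** *For $W=A_0Y_{u_1}A_1\cdots Y_{u_n}A_n$ with $n\geq1$,*
$$
\mathrm E\,\mathrm{tr}\,W(X)=N^{-n/2-1}\sum_\omega w_\omega\,\mathrm{Tr}_\omega(A_1,\dots,A_{n-1},A_nA_0).
$$

*Proof.* Expand the trace and apply the classical moment-cumulant formula. Singletons contribute $0$. A set $V$ can be made into a cell in $2^{|V|-1}+1$ ways. It suffices to show that the joint cumulant of $(\xi^{(u_r)}_{i_ri_{-r}})_{r\in V}$ is the sum of $w_V$ over those ways for which $i$ is constant on $B$ and on $-B$.

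Both sides vanish unless all the entries belong to one matrix and occupy one position, up to transposition. If that position is off the diagonal, exactly one way contributes, and it has the correct weight. If it is on the diagonal, all the ways contribute, and their weights add up to $k_{|V|}(\zeta_u)$. ∎

Let $\Gamma_\omega$ be the graph whose vertices are the blocks of $\omega$, and whose $r$th edge joins the block of $-r$ to the block of $r+1$. The degree of a vertex $B$ is $|B|$. Contracting the two-edge connected components of $\Gamma_\omega$ gives a forest. Let $\mathfrak r(\omega)$ be the number of isolated vertices of this forest plus half the number of leaves of its other trees. The following is the bound of Mingo and Speicher, applied to $\Gamma_\omega$.

**Theorem 7** ([MS1, Thm. 6]). $|\mathrm{Tr}_\omega(A_1,\dots,A_n)|\le N^{\mathfrak r(\omega)}\prod_r\|A_r\|$.

**Notation 8.** Put $\mathrm{tr}_\omega=N^{-\mathfrak r(\omega)}\mathrm{Tr}_\omega$. The *order* of $\omega$ is the integer $n+2-2\mathfrak r(\omega)$, which is at most $n$. Define linear functionals on the span of the words by
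$$
\varphi_k(W)=\sum_{\omega\text{ of order }k}w_\omega\,\mathrm{tr}_\omega(A_1,\dots,A_{n-1},A_nA_0).
$$
For $n=0$ the empty diagram has order $0$ and value $\mathrm{tr}(A_0)$. Lemma 6 becomes the exact, finite expansion
$$
\mathrm E\,\mathrm{tr}\,W(X)=\sum_kN^{-k/2}\varphi_k(W).\tag{5}
$$

Suppose that $\omega$ has $p$ off-diagonal cells and that $\Gamma_\omega$ has $c$ connected components. Put $e=n-2p$. An off-diagonal cell contributes $|V|-2$ to $e$, and a diagonal cell contributes $|V|$. So there are at most $e$ heavy cells, each has size at most $e+2$, and their total size is at most $3e$.

Let $H_\omega$ be the graph whose vertices are the components of $\Gamma_\omega$. It has one edge for each off-diagonal cell, joining the component of $B$ to that of $-B$. The sequence $1,-1,2,-2,\dots,n,-n,1$ gives a closed walk through all the vertices of $H_\omega$. At time $r$ the walk crosses the edge of the cell of $r$, or pauses if that cell is diagonal. Thus $H_\omega$ is connected, and its number of independent cycles is $\gamma=p+1-c\ge0$.

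**Lemma 9.** *If $\omega$ has order $k$, then $e\le k$ and $\gamma\le k$. If $\omega$ has an off-diagonal cell of odd size then $k\ge3$. Otherwise $k=e+2\gamma$.*

*Proof.* Write $2\mathfrak r=2c+\lambda$, so that $k=e+2\gamma-\lambda$. Here $\lambda$ is the sum, over the non-trivial trees of the forest, of the number of leaves minus $2$.

Let $o\le e$ be the number of off-diagonal cells of odd size. Then $\Gamma_\omega$ has $2o$ vertices of odd degree. Suppose they lie in $c'$ components; each of these contains at least two of them. The degrees in a leaf have odd sum, so every leaf contains an odd vertex. Hence $\lambda\le2o-2c'$.

If $o=0$, this gives $\lambda=0$. If $o>0$, the odd cells form a subgraph of $H_\omega$ with $o$ edges and $c'$ vertices, so $\gamma\ge o-c'+1$. Then $\lambda\le2\gamma-2$ and $k\ge e+2\ge3$. In both cases $e\le k$, and $2\gamma=k-e+\lambda\le k+e\le2k$. ∎

Let $1\le r$ and $r+1<r'<n$. We call two straight pairs $\{r,r'+1\},\{r+1,r'\}$ *parallel*. We use the same term for two twisted pairs $\{r,r'\},\{r+1,r'+1\}$.

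**Lemma 10.** *The following operations preserve the order.*

(a) *Deleting a straight pair $\{r,r+1\}$, indices taken modulo $n$. The value of $\mathrm{tr}_\omega$ is unchanged if $A_{r-1},A_r,A_{r+1}$ are replaced by the single matrix $\mathrm{tr}(A_r)A_{r-1}A_{r+1}$. (When $n=2$ the value is $\mathrm{tr}(A_1)\mathrm{tr}(A_2)$.)*

(b) *Merging two parallel pairs into one pair of the same kind. This removes $A_r$ and $A_{r'}$ from $\mathrm{tr}_\omega$. It produces the factor $\mathrm{tr}(A_rA_{r'})$ in the straight case and $\mathrm{tr}(A_rA_{r'}^t)$ in the twisted case.*

*Proof.* In (a), edge $r$ is a loop forming a component of $\Gamma_\omega$. We remove it and suppress the vertex $\{r,-(r+1)\}$, which has degree two. In (b), edges $r$ and $r'$ form a component which is a cycle, and the rest is the graph of the merged diagram. Each operation lowers $n$ by $2$ and $\mathfrak r$ by $1$. ∎

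## 4. A universal rule for Wigner and constant matrices

As in [M], a *non-crossing half-pairing* is a non-crossing partition of $[n]$ with a marked block $V=\{r_1<\dots<r_{2l}\}$, all the other blocks having two elements.

**Lemma 11.** *The diagrams of order $0$ are the non-crossing pairings with all pairs straight. There are none of order $1$. Those of order $2$ are obtained from a non-crossing half-pairing by making the unmarked blocks straight pairs and placing on $V$ one of the following:*

1. *the twisted pairs $\{r_j,r_{j+l}\}$, $1\le j\le l$;*
2. *when $l=1$, a diagonal cell;*
3. *when $l=2$, the off-diagonal cell with $B=\{r_1,-r_2,r_3,-r_4\}$.*

*Proof.* By Lemma 10(a) we may assume that no straight pair joins cyclic neighbours. We must show that such a diagram of order at most $2$ is empty, or is one of 1–3 with $V=[n]$. These three have $\mathfrak r=l$, so they do have order $2$. By Lemma 9 there is no off-diagonal cell of odd size, and $(e,\gamma)$ is $(0,0)$, $(2,0)$ or $(0,1)$.

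Suppose $\gamma=0$. A closed walk on the tree $H_\omega$ crosses each edge in alternating directions. So the signs alternate in every off-diagonal cell, and all pairs are straight. The edge of a pair separates the tree and is crossed exactly twice, so no cell crosses a pair. There is at most one heavy cell. If there were a pair, one of its two sides would therefore contain only non-crossing pairs, and we would find a pair of cyclic neighbours. Hence the diagram is empty or is a single heavy cell with $e=2$. This gives 2 and 3.

Suppose $(e,\gamma)=(0,1)$. Then $\Gamma_\omega$ consists of $n/2$ cycles. None is a loop, so all have length two. If $\{r<r'\}$ were a straight pair, then $\{r+1,r'-1\}$ would be one too, which is impossible when $r'-r$ is minimal. So all pairs are twisted, and with $\{r,r'\}$ the diagram contains $\{r+1,r'+1\}$ modulo $n$. A pairing invariant under rotation joins $r$ to $r+n/2$. This gives 1. ∎

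Let $\circ$ denote the entrywise product. For $v\in[s]^{2l}$ put
$$
\begin{aligned}
\Psi_v(B_1,\dots,B_{2l})={}&\prod_{j=1}^l\delta_{v_jv_{j+l}}\,\theta_{v_j}\,\mathrm{tr}(B_jB_{j+l}^t)
+\mathbb 1_{l=1,\ v_1=v_2}\ \alpha_{v_1}\mathrm{tr}(B_1\circ B_2)\\
&+\mathbb 1_{l=2,\ v_1=\dots=v_4}\ \beta_{v_1}\mathrm{tr}(B_1\circ B_3)\,\mathrm{tr}(B_2\circ B_4).
\end{aligned}
$$
This is invariant under simultaneous rotation of the $v_j$ and the $B_j$.

**Theorem 12.** *Let $W=A_0Y_{u_1}A_1\cdots Y_{u_n}A_n$ with all $\|A_r\|\le1$. Then, uniformly in the $A_r$,*
$$
\mathrm E\,\mathrm{tr}\,W(X)=\tau(W(x))+N^{-1}\varphi_2(W)+O(N^{-3/2}),
$$
*where*
$$
\varphi_2(W)=\sum\Psi_v\big(\mathcal EW_1,\dots,\mathcal EW_{2l-1},\mathcal E(W_{2l}W_0)\big).\tag{6}
$$
*The sum is over $l\ge1$ and all factorizations $W=W_0Y_{v_1}W_1\cdots Y_{v_{2l}}W_{2l}$.*

*Proof.* Apply (5), Theorem 7 and Lemma 11. For a fixed marked block, Lemma 10(a) shows that summing over the pairings in its $2l$ cyclic gaps gives the conditional expectations in (6). The three cases of Lemma 11 give the three terms of $\Psi_v$. ∎

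**Remark 13.** For the GOE only the first term of $\Psi_v$ survives. Its diagrams correspond to the annular pairings $NC_2^\delta(n,-n)$, and we recover the rule of [M].

The error term is sharp. If $X$ is real and every entry of $A$ is $1/N$, then $\|A\|=1$ and $N^{3/2}\,\mathrm E\,\mathrm{tr}(X^3A)\to\mathrm E\,\xi^3$.

**Corollary 14.** *The functional $\varphi_2$ is determined by the traces of products of the constant matrices and their transposes if and only if $\alpha_u=\beta_u=0$ for every $u$.*

*Proof.* Sufficiency follows from (6). For necessity let $N$ be even, and let $A$ and $A'$ be direct sums of copies of $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ respectively. They are orthogonally conjugate. By (6), the difference $\varphi_2((Y_uA)^n)-\varphi_2((Y_uA')^n)$ is $\alpha_u$ for $n=2$ and $\beta_u$ for $n=4$. ∎

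## 5. Higher orders and non-crossing pairings

In this section $[n]$ is ordered linearly, so $n$ is not followed by $1$.

**Definition 15.** A *scheme* is a non-empty diagram with no straight pair $\{r,r+1\}$, $r<n$, and no two parallel pairs. A *band* consists of two disjoint intervals of equal length, matched either in reverse order by straight pairs or in the same order by twisted pairs.

**Lemma 16.** *Every diagram of order $k\ge1$ arises in exactly one way from a scheme of order $k$ by the following two steps. First replace each pair by a band of the same kind. Then insert a possibly empty non-crossing straight pairing in each gap, including the two ends. Every diagram so obtained has order $k$.*

*Proof.* Call an interval *planar* if it is a union of non-crossing straight pairs. If two planar intervals overlap or abut, their union is planar. Remove the maximal planar intervals. What remains has no straight pair of neighbours, since such a pair, together with the points removed between its ends, would have been planar.

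Conversely, insert non-crossing straight pairings in a diagram with no straight pair of neighbours. The old points in a planar interval form a planar interval of the old diagram, so there are none. The non-empty insertions are thus exactly the maximal planar intervals, and the second step can be undone uniquely.

In the remaining diagram, the classes of pairs generated by parallelism are bands. Collapse each to one pair. If a resulting straight pair joined neighbours, so would the innermost pair of its band. Two resulting pairs are parallel exactly when an extreme pair of one band was parallel to an extreme pair of the other. So the result is a scheme. The same two observations show that thickening the pairs of a scheme creates no straight pair of neighbours, and that the classes are the inserted bands. Thus the first step can also be undone uniquely.

Both steps preserve the order, by Lemma 10. ∎

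**Lemma 17.** *A scheme of order $k$ has $n\le19k$.*

*Proof.* At most $2e$ components of $\Gamma_\omega$ contain a block of a heavy cell, and one component contains edge $n$. Every other component is a cycle whose vertices come from pairs.

Such a cycle cannot be a loop, since that would be a straight pair of neighbours. Suppose it has two edges $r<r'<n$. Its vertices are then $\{-r,r'+1\},\{r+1,-r'\}$ or $\{-r,-r'\},\{r+1,r'+1\}$. Neither is possible in a diagram if $r'=r+1$, and if $r'>r+1$ we have parallel pairs.

So each of these cycles has at least three vertices, and
$$
p+1-\gamma=c\le2e+1+2p/3 .
$$
By Lemma 9, $p\le6e+3\gamma\le9k$, and $n=2p+e\le19k$. ∎

Given a scheme on $[n]$ and $a,b\in[d]^n$, we attach a scalar $K_V$ to each cell. Write $Z^{[r]}$ for the $(a_r,b_r)$ entry of a $d\times d$ matrix $Z$. Write $w_V(u)$ for the weight of $V$ when all its letters are $Y_u$. Put
$$
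K_V=\sum_uw_V(u)\prod_{r\in V}L_u^{[r]}+K_V',
$$
where $K'_V=0$ for a heavy cell, and for a pair $V=\{r<r'\}$,
$$
K'_V=\begin{cases}
\sum_{u,v}\tau\big((L_uRL_v)^{[r]}\,(L_vRL_u)^{[r']}\big)&V\text{ straight},\\[3pt]
\sum_{u,v}\theta_u\theta_v\,\tau\big((L_uRL_v)^{[r]}\,((L_uRL_v)^{[r']})^t\big)&V\text{ twisted}.
\end{cases}
$$

**Proposition 18.** *For $k\ge1$ let $g_k(z)=\sum_{j\ge0}\varphi_k(P^j)z^{-j-1}$. Then*
$$
g_k(z)=\sum_{\substack{\sigma\text{ scheme}\\ \text{of order }k}}\ \sum_{a,b\in[d]^n}\ \prod_VK_V\cdot\mathrm{tr}_\sigma\big(M_{b_1a_2},\dots,M_{b_{n-1}a_n},M_{b_n1}M_{da_1}\big),\tag{7}
$$
*where $\sigma$ is a scheme on $[n]$. In particular $g_k$ extends holomorphically to $\mathbb C\setminus\Sigma_N$.*

*Suppose that $\Lambda\ge1$ and that $|w_V|\le(\Lambda|V|)^{|V|}$ for all heavy cells of size at most $k+2$. Then*
$$
|g_k(z)|\le\big(C\Lambda k\,\Delta(z)\big)^{50k},\tag{8}
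$$
*where $C$ depends only on $P$.*

*Proof.* By (3), $g_k=\varphi_k(R_{d1})$. This is a sum over the words $W$ of $R_{d1}$ and over diagrams on their letters. Group the terms by the scheme $\sigma$ of Lemma 16. A term then determines a factorization
$$
W=W_0W^{(1)}W_1\cdots W^{(n)}W_n .
$$
If $r$ lies in a heavy cell of $\sigma$, then $W^{(r)}$ is one letter. Otherwise $W^{(r)}$ runs from the first to the last letter of the corresponding side of a band.

By Lemma 10(a), summing over the pairings inserted in $W_r$ replaces it by $\mathcal EW_r$. A heavy cell, or a band with one pair, contributes its weight.

Consider a straight band with at least two pairs. Its sides are $Y_uW'Y_v$ and $Y_vW''Y_u$. We sum over the positions of its intermediate pairs and over the pairings inserted between them. By Lemma 10 this gives the right side of (1), so the band acts as a single pair multiplied by the scalar $\tau(W'(x)W''(x))$.

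A twisted band with at least two pairs has sides $Y_uW'Y_v$ and $Y_uW''Y_v$. By (2) it acts as a single twisted pair with the factor $\theta_u\theta_v\,\tau(W'(x)W''(x)^t)$.

Finally, by (4), summing over $W$ turns each of the subwords $W_r,W',W''$ into an entry of $R$, and each displayed letter $Y_u$ into an entry of $L_u$. This proves (7) as an identity of formal series. By Lemma 17 its right side is a finite sum of functions holomorphic off $\Sigma_N$, including at $\infty$.

For the bound, there are at most $19k(38k)^{38k}$ schemes and at most $d^{38k}$ choices of $(a,b)$. Theorem 7 gives $|\mathrm{tr}_\sigma|\le(C\Delta)^{n+1}$. For a pair, $|K_V|\le C\Delta^2$, by the Cauchy–Schwarz inequality and the isometry of $t$. The heavy cells have total size at most $3k$, so together they contribute at most $(C\Lambda k)^{3k}$. Multiplying these estimates gives (8). ∎

This proof does not use that the weights come from random variables. It applies to any $\theta_u\in[-1,1]$ and any real heavy weights satisfying the stated bound.

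## 6. The infinitesimal distributions of all orders

The norm of $P(x)$ is bounded in terms of $P$ alone. In the proofs of this section we divide $P$ by a constant, so that $\Sigma_N\subset[-1,1]$.

**Lemma 19.** *With this normalization, and with $\Lambda$ as in Proposition 18, every polynomial $h$ of degree at most $q$, where $q\ge1$, satisfies*
$$
|\varphi_k(h(P))|\le(C\Lambda q^3)^{50k}\sup_{[-1,1]}|h|\qquad(k\ge0).
$$

*Proof.* For $k=0$ the left side is $|\tau(h(P(x)))|$. For $k>q\deg P$ it is $0$. Otherwise write it as $|\frac1{2\pi i}\oint h(z)g_k(z)\,dz|$, integrating over the ellipse $z=\frac12(y+y^{-1})$, $|y|=1+1/q$. There Bernstein's inequality gives $|h|\le3\sup_{[-1,1]}|h|$, and the distance to $[-1,1]$ is at least $1/(4q^2)$. Now apply (8). ∎

We write $\|f\|_{C^\ell}=\max_{j\le\ell}\sup_{\mathbb R}|f^{(j)}|$.

**Theorem 20.** *Let $X_1,\dots,X_s$ be as in Notation 1, and let $P$ be as in Notation 4. For each $N$ and each $k\ge0$ there is a distribution $\nu_k$, supported in $\Sigma_N$, with the following properties.*

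(i) *$\nu_0$ is the spectral measure of $P(x)$, and $\nu_1=0$. For $k\geq1$ the Cauchy transform of $\nu_k$ is given by (7).*

(ii) *$|\nu_k(f)|\le C_k\|f\|_{C^{150k+2}}$.*

(iii) *For every $m\ge1$ and every $f\in C^{2000m}(\mathbb R)$,*
$$
\Big|\mathrm E\,\mathrm{tr}\,f(P(X))-\sum_{k<m}N^{-k/2}\nu_k(f)\Big|\le C_m\,N^{-m/2}\,\|f\|_{C^{2000m}}.
$$

*The constants depend on $P$ and on the laws of the entries, but not on $N$ or on the constant matrices.*

*Proof.* We first construct $\nu_k$. Expand $f=\sum_jc_jT_j$ in Chebyshev polynomials on $[-1,1]$. The $c_j$ are Fourier coefficients of $f(\cos\vartheta)$, so $|c_j|\le C_\ell\, j^{-\ell}\|f\|_{C^\ell[-1,1]}$ for $j\geq1$. For fixed $k$, Lemma 19 gives $|\varphi_k(T_j(P))|\le C_kj^{150k}$. Hence
$$
\nu_k(f)=\sum_jc_j\,\varphi_k(T_j(P))
$$
defines a distribution satisfying (ii), with the norm taken on $[-1,1]$. For polynomials, $\nu_k(h)=\varphi_k(h(P))$. Lemma 11 and Proposition 18 now give (i). For $k\ge1$ and a test function $f$, Stieltjes inversion gives
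$$
\nu_k(f)=\lim_{\eta\downarrow0}\frac1{2\pi i}\int f(y)\big(g_k(y-i\eta)-g_k(y+i\eta)\big)\,dy.\tag{9}
$$
Since $g_k$ is holomorphic off $\Sigma_N$, the support of $\nu_k$ lies in $\Sigma_N$.

To prove (iii) we may assume that $\|f\|_{C^{2000m}}\le1$ and that $N$ is large. Put $q=\lfloor N^{1/1000}\rfloor$. Call a quantity *negligible* if it is $O(N^{-j})$ for every $j$.

*Truncation.* Replace each $\xi_{ij}^{(u)}$ by $0$ when its modulus exceeds $q$. Then recentre, and restore variance $1$ off the diagonal. This preserves the symmetry under conjugation. We mark the resulting objects with a hat.

Since all moments are finite, $\xi_u-\hat\xi_u$ and $\zeta_u-\hat\zeta_u$ are negligible in every $L^p$, $p<\infty$. Bounding operator norms by Hilbert–Schmidt norms and using Hölder's inequality, we see that $\mathrm E\|P(X)-P(\hat X)\|$ is negligible. By Weyl's inequality and $|f'|\le1$, we may replace $P(X)$ by $P(\hat X)$ in (iii).

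*Polynomials of growing degree.* A joint cumulant of $j$ variables bounded by $b$ is at most $(jb)^j$ in modulus. So for the truncated entries we may take $\Lambda=Cq$ for all $k$ at once. For $\deg h\le2q$ and large $N$, Lemma 19 gives
$$
|\hat\varphi_k(h(P))|\le(Cq^4)^{50k}\sup_{[-1,1]}|h|\le N^{k/4}\sup_{[-1,1]}|h|\qquad\text{for all }k\ge0 .
$$
Inserting this in the exact expansion (5), we obtain
$$
\Big|\mathrm E\,\mathrm{tr}\,h(P(\hat X))-\sum_{k<2m}N^{-k/2}\hat\varphi_k(h(P))\Big|\le2N^{-m/2}\sup_{[-1,1]}|h|,\tag{10}
$$
$$
\mathrm E\,\mathrm{tr}\,P(\hat X)^{2q}\le2.\tag{11}
$$

*Approximation.* Let $h$ be the partial sum of degree $q$ of the Chebyshev series of $f$ on $[-2,2]$, and put $\ell=300m+2$. The derivatives of $T_j$ up to order $\ell$ are $O(j^{2\ell})$ on $[-1,1]$, so
$$
\|f-h\|_{C^\ell[-2,2]}\le C\sum_{j>q}j^{2\ell-2000m}\le CN^{-m}.\tag{12}
$$
In particular $|h|\le C$ on $[-2,2]$. Chebyshev's growth inequality then gives $|h(y)|\le C|y|^q$ for $|y|\ge2$. Consequently
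$$
|f(y)-h(y)|\le CN^{-m}+C\,2^{-q}y^{2q}\qquad(y\in\mathbb R).
$$
By (11), $\mathrm E\,\mathrm{tr}\,(f-h)(P(\hat X))=O(N^{-m})$.

*Removing the hats.* Fix $k<2m$. The number $\varphi_k(h(P))$ is a polynomial of degree at most $Cq$ in finitely many real parameters, namely the $\theta_u$ and the heavy weights of size at most $k+2$. The original and the truncated parameters lie in a fixed box, in which $|\theta_u|\le1$, and their difference is negligible.

By Lemma 19 and the comment after Proposition 18, this polynomial is bounded on the box by a fixed power of $q$. By Markov's inequality for derivatives of polynomials, so are its partial derivatives. Thus $\hat\varphi_k(h(P))-\nu_k(h)$ is negligible. By (12), also $\nu_k(h)-\nu_k(f)=O(N^{-m})$.

Substituting these estimates in (10) proves (iii) with the sum taken over $k<2m$. By (ii), the terms with $m\le k<2m$ are $O(N^{-m/2})$. ∎

**Remark 21.** As in [P], the $\nu_k$ depend on $N$ and on the constant matrices, for which no limit has been assumed.

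If there are no constant matrices, the $M_{ab}$ are scalars independent of $N$. Then (7) is a polynomial in $N^{-1/2}$, and regrouping gives an expansion whose coefficients do not depend on $N$.

For the GOE and the GUE the heavy weights vanish. Only integer powers of $1/N$ then occur, and each $\mathrm{tr}_\sigma$ is a product of normalized traces.

## 7. The infinitesimal Cauchy transform of a polynomial

**Notation 22.** For $i,j\in[N]$ let $M[i,j]$ be the $d\times d$ matrix with entries $(M_{ab})_{ij}$. Let $F$ be the flip on $\mathbb C^d\otimes\mathbb C^d$, and put
$$
T(z)=\frac1N\sum_{u,i,j}\theta_u\,(L_uM[i,j])^{\otimes2},\qquad D_u(z)=\frac1N\sum_i(L_uM[i,i])^{\otimes2}.
$$
These matrices commute with $F$. They are nilpotent at $z=\infty$, where each $L_uM[i,j]$ is strictly upper triangular.

**Lemma 23.** *For $z\notin\Sigma_N$, the matrices $T(z)$ and $D_u(z)$ have spectral radius less than $1$.*

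*Proof.* For a sequence $I=(i_0,j_0,v_1,i_1,j_1,\dots,v_l,i_l,j_l)$ define a linear functional by
$$
J_I(W)=N^{-(l+1)/2}\sum_{W=W_0Y_{v_1}\cdots Y_{v_l}W_l}\ \prod_{r=0}^l(\mathcal EW_r)_{i_rj_r}.
$$
By (1), $\sum_I|J_I(Q)|^2=\tau(Q(x)Q(x)^*)$ for every linear combination $Q$ of words. The functionals and this identity therefore extend to the closed span of the $W(x)$ in $L^2(\tau)$. For large $z$, (4) gives
$$
J_I(R_{ab})=N^{-(l+1)/2}\big(M[i_0,j_0]L_{v_1}M[i_1,j_1]\cdots L_{v_l}M[i_l,j_l]\big)_{ab}.
$$
By analytic continuation this holds on the connected set $\mathbb C\setminus\Sigma_N$. Hence
$$
\sum_{l\ge1}\ \sum_{v,i,j}N^{-l}\,\big\|L_{v_1}M[i_1,j_1]\cdots L_{v_l}M[i_l,j_l]\big\|^2<\infty .
$$
The $l$th term bounds both $\|T^l\|$ and $\|D_u^l\|$, so these tend to $0$. ∎

**Theorem 24.** *The Cauchy transform of $\nu_2$ is $g_2=\Phi'$, where*
$$
\Phi=\frac12\mathrm{Tr}\big(F\log(1-T)\big)-\sum_u\Big(\frac{\alpha_u}2\mathrm{Tr}(FD_u)+\frac{\beta_u}4\mathrm{Tr}(FD_u^2)\Big).
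$$
*There is a real function $\chi$, vanishing off $\Sigma_N$, such that*
$$
\nu_2(f)=\int f'(y)\chi(y)\,dy,\qquad\|\chi\|_\infty\le\frac{d^2}4\Big(1+\sum_u(|\alpha_u|+|\beta_u|)\Big).
$$
*If $P$ contains no constant matrices, then $\nu_2$ is a finite signed measure independent of $N$. It consists of an integrable density and finitely many atoms. The masses of the atoms are rational and do not depend on the $\alpha_u$ or the $\beta_u$.*

*Proof.* Apply (6) to $R_{d1}$ and use (4). This gives
$$
g_2=\sum_{l\ge1}\sum_{v,a,b}\ \prod_{r=1}^{2l}(L_{v_r})_{a_rb_r}\ \Psi_v\big(M_{b_1a_2},\dots,M_{b_{2l-1}a_{2l}},\mathcal E(R_{b_{2l}1}R_{da_1})\big).
$$
The $L_u$ are strictly upper triangular, so only $b_{2l}\ne1$ and $a_1\ne d$ contribute. For $b\ne1$ and $a\ne d$, equation (3) gives
$$
R_{b1}R_{da}=U_{bd}(z-P)^{-2}U_{1a}=-\frac{d}{dz}R_{ba}.
$$
By the rotation invariance of $\Psi$, the $l$th term of $g_2$ is therefore $-\frac1{2l}\frac d{dz}$ applied to the same sum with last argument $M_{b_{2l}a_1}$. Since $\mathrm{Tr}(Z^2)=\mathrm{Tr}(F\,Z\otimes Z)$, that sum equals
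$$
\mathrm{Tr}(FT^l)+\mathbb 1_{l=1}\sum_u\alpha_u\mathrm{Tr}(FD_u)+\mathbb 1_{l=2}\sum_u\beta_u\mathrm{Tr}(FD_u^2).
$$
Summing over $l$ gives $g_2=\Phi'$ near $\infty$. By Lemma 23, $\Phi$ is holomorphic off $\Sigma_N$, so the identity holds there too.

Restrict $T$ to the symmetric and the antisymmetric tensors. Then $\mathrm{Tr}(F\log(1-T))$ is a sum of $d^2$ terms $\pm\log(1-\lambda)$ with $|\lambda|<1$, each with imaginary part at most $\pi/2$ in modulus. In the same way $|\mathrm{Tr}(FD_u^j)|\le d^2$. So $\pi^{-1}\mathrm{Im}\,\Phi$ obeys the bound stated for $\chi$.

By (6), $\varphi_2(W^*)=\overline{\varphi_2(W)}$, and by nilpotence $\Phi(\infty)=0$. Hence $\Phi(\bar z)=\overline{\Phi(z)}$. Let $\chi$ be the almost everywhere boundary value of the bounded harmonic function $\pi^{-1}\mathrm{Im}\,\Phi$ on the upper half plane. It vanishes off $\Sigma_N$. Integrating by parts in (9) gives $\nu_2(f)=\int f'\chi$.

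Now suppose there are no constant matrices. Then $M$ is a scalar $d\times d$ matrix independent of $N$. Expanding $R=1+(L+z^{-1}e_{d1})R$ and pairing off the first letter gives
$$
M=1+(L_0+z^{-1}e_{d1})M+\sum_uL_uML_uM .
$$
At $z=\infty$ the matrix $M$ is upper triangular. There the derivative of the right side with respect to $M$ moves each diagonal to higher diagonals, and so is nilpotent. Thus $M$ is a non-singular solution of a polynomial system, and its entries are algebraic functions of $z$.

It follows that $\Phi=\frac12\log\Theta-\Omega$, where
$$
\Theta=\frac{\det(1-T|_{\mathrm{Sym}^2})}{\det(1-T|_{\wedge^2})}
$$
is algebraic and does not involve the $\alpha_u$ or $\beta_u$, while $\Omega$ is algebraic and bounded. Take Puiseux expansions at a real point $y_0$. In the upper half plane near $y_0$, the function $\Phi$ is $\rho\log(z-y_0)$ plus a convergent power series in a root of $z-y_0$. Here $2\rho\in\mathbb Q$ is the order of $\Theta$ at $y_0$.

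So near $y_0$ the function $\chi$ is absolutely continuous apart from a jump of $-\rho$ at $y_0$. By compactness of the spectrum, $\nu_2=-\chi'$ has the stated form. ∎

**Example 25.** Let $P=Y+A$ with $A$ self-adjoint. We may take $d=2$ and $L_1=e_{12}$. With $G=\mathcal E((z-x-A)^{-1})$ we get
$$
\Phi=\tfrac12\log\big(1-\theta\,\mathrm{tr}(GG^t)\big)-\tfrac\alpha2\,\mathrm{tr}(G\circ G)-\tfrac\beta4\big(\mathrm{tr}(G\circ G)\big)^2 .
$$
For diagonal $A$ this correction was studied in [DF]. For the GOE and $A=0$ it gives $g_2=-GG'/(1-G^2)$, in agreement with [M]. In that case $\chi(y)=\frac1{2\pi}\arcsin(y/2)$ on $[-2,2]$, and $\nu_2$ is Johansson's measure
$$
\frac14(\delta_{-2}+\delta_2)-\frac{dy}{2\pi\sqrt{4-y^2}} .
$$

## 8. Concluding remarks

**Remark 26.** In [GM] the symmetry of $\xi_u$ under conjugation is replaced by the weaker condition that $\theta_u$ be real. Theorem 12 remains true under that condition, with error $O(N^{-3/2}\log^3N)$.

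Indeed, in Lemma 6 the weight of an off-diagonal heavy cell becomes $\mathrm{Re}\,w_V+\sqrt{-1}\,\mathrm{Im}\,w_V\,\mathrm{sgn}(i_{-B}-i_B)$. On $(-N,N)$ the sign function is the Fourier transform of a measure of total variation $O(\log N)$, given by the conjugate Dirichlet kernel. The resulting exponentials can be absorbed into the $A_r$ as diagonal unitaries. A diagram of order $k$ has at most $k$ heavy cells, so it contributes $O(N^{-k/2}\log^kN)$. The weights in orders $0$ and $2$ are real, so those terms are unchanged.

**Remark 27.** We have not treated transposes of complex Wigner matrices, which [GM] includes at order $1/N$. Nor have we tried to minimize the number of derivatives in Theorem 20. Since that number is linear in $m$, the expansion already applies, with arbitrary polynomial accuracy, to test functions varying on the scale $N^{-c}$ for a small absolute constant $c>0$. We do not know the best such scale.
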